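\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\title{A Short Proof of the Rainbow Arborescence Conjecture for Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Rainbow Arborescence Conjecture says that from any $n-1$ spanning arborescences on the same $n$ vertices, one can take one arc each so that the chosen arcs form a spanning arborescence. B\'erczi, Kir\'aly, Yamaguchi, and Yokoi proved this when the underlying graph is a cycle, by a long analysis of violations of Hall's condition. Their theorem also follows from a recent result of Hou and Miao on rainbow independent sets in cycles.

We give a direct proof of about one page. We sort the arborescences by a single number, the position of the root plus the position of the missing edge. A pigeonhole argument then singles out $n$ candidate arborescences. Hall's theorem and the inequality $|I+J|\ge |I|+|J|-1$ for sets of integers show that one of them is rainbow.
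\medskip

\noindent\textbf{Keywords:} Hall's theorem, Rainbow arborescences, Sumsets, Transversals
\end{abstract}

\section{Introduction}
\label{sec:intro}

According to the Ryser--Brualdi--Stein conjecture~\cite{BR,Stein}, a Latin square of order $k$ always has $k-1$ cells with distinct rows, columns, and symbols. Aharoni, Kotlar, and Ziv~\cite{AKZ} proposed an extension to the common independent sets of two matroids. The loss of one element is unavoidable in both settings. Yokoi conjectured that nothing is lost for arborescences; see~\cite{BKYY}. An \emph{arborescence} is a tree oriented away from one of its vertices, the \emph{root}, and it is \emph{spanning} if it contains every vertex.

\begin{conj}[Rainbow Arborescence Conjecture]\label{conj:main}
If a digraph $G$ on $n$ vertices is the disjoint union of spanning arborescences $A_1,\dots,A_{n-1}$, then some spanning arborescence of $G$ contains exactly one arc of each $A_i$.
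\end{conj}

The indices $i\in[n-1]=\{1,\dots,n-1\}$ are called \emph{colors}, and an arborescence as in the conjecture is called \emph{rainbow}. Arcs of different colors may be parallel, and the roots of the $A_i$ are arbitrary.

\subsection{Our results}
\label{sec:our}

We give a short proof of the main theorem of B\'erczi, Kir\'aly, Yamaguchi, and Yokoi~\cite[Theorem~4.9]{BKYY}, which also appears in~\cite{BKYYcycle}.

\begin{thm}\label{thm:cycle}
Conjecture~\ref{conj:main} holds whenever the underlying undirected graph of $G$, with parallel edges identified, is a cycle.
\end{thm}

In Section~\ref{sec:prep}, we define when a set of arcs \emph{covers} an integer. Every spanning arborescence covers $n$ consecutive integers (Lemma~\ref{lem:cover}). It follows that, for a suitable numbering of the colors and a suitable integer $c$, each $A_i$ covers $c+i$ (Lemma~\ref{lem:order}). In Section~\ref{sec:proof}, we show that this property alone yields a rainbow arborescence, even when the $A_i$ are arbitrary arc sets (Theorem~\ref{thm:sums}). The only result we use without proof is Hall's theorem.

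\subsection{Related work}
\label{sec:related}

\paragraph{The original proof.}
The proof in~\cite{BKYY,BKYYcycle} shows that some maximal rainbow path extends to a rainbow spanning arborescence. It considers all such paths in both directions and compares the sets that obstruct their extension, through thirteen lemmas and claims. From that proof we keep the notation for the cycle, the idea of extending a maximal path, and the uncrossing of sets that violate Hall's condition. Here one path and one uncrossing step suffice, because we determine the position of the path in advance.

\paragraph{Rainbow independent sets.}
Aharoni, Briggs, Kim, and Kim~\cite{ABKK} conjectured that for $t\ge 2k+1$, any $k$ independent sets of size $k$ in the cycle $C_t$ have a rainbow independent set of size $k$. Lv and Lu~\cite{LL} proved the case $t=2k+1$, and Hou and Miao~\cite{HM} recently proved all cases. Although~\cite{HM} does not discuss arborescences, it implies Theorem~\ref{thm:cycle}. To see this, declare two arcs of a bidirected $n$-cycle adjacent if they have the same head or the same underlying edge. The resulting graph is $C_{2n}$, and its independent sets of size $n-1$ are the spanning arborescences. Thus Theorem~\ref{thm:cycle} is the case $k=n-1$, $t=2k+2$.

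This is the shortest earlier route to Theorem~\ref{thm:cycle} that we know. It cuts a carefully chosen interval out of the cycle, divides the colors between the interval and the rest, and builds an instance on an odd cycle from each part. Both instances are solved by the theorem of Lv and Lu, and the solutions are joined. Our proof needs no induction, no smaller instances, and no joining of solutions. It does not give the other cases of the theorem of Hou and Miao.

Lemma~\ref{lem:order} adapts the sorting and pigeonhole argument of Lv and Lu~\cite{LL}, and we prove it in full. The new ingredients are the notion of covering, which makes that argument applicable to arborescences, and the sumset count in Theorem~\ref{thm:sums}.

\section{Preparations}
\label{sec:prep}

Let $v_1,\dots,v_n$ be the vertices in cyclic order, where $n\ge3$. Write $e_j=v_jv_{j+1}$ for the \emph{clockwise} arcs and $f_j=v_{j+1}v_j$ for the \emph{anticlockwise} arcs. The indices of vertices and arcs are read modulo $n$, but all inequalities between indices are inequalities of integers. We regard each $A_i$ as a set of these $2n$ arcs.

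For integers $a\le b\le a+n-1$, put
\[
P(a,b)=\{e_p\colon a\le p<b\},\qquad
T(a,b)=P(a,b)\cup\{f_q\colon b<q<a+n\}.
\]
Then $T(a,b)$ is the spanning arborescence with root $v_a$ that misses the edge $\{v_b,v_{b+1}\}$, and every spanning arborescence has this form.

We say that an arc set $H$ \emph{covers} an integer $s$ if
\[
e_p\in H\ \text{ or }\ f_q\in H
\qquad\text{for all integers $p,q$ with $p+q=s$ and $p<q\le p+n$.}
\]
This property depends only on $s$ modulo $2n$, since we may add $n$ to both $p$ and $q$. As a picture, draw the cycle as a regular polygon with a vertical axis of symmetry determined by $s$. The pairs $e_p,f_q$ are then mirror images, and covering $s$ asks for a downward arc at every height.

\begin{lem}\label{lem:cover}
The arborescence $T(a,b)$ covers each of the integers $a+b,\dots,a+b+n-1$.
\end{lem}

\begin{proof}
Let $p<q\le p+n$ and $a+b\le p+q<a+b+n$. If $a\le p<b$, then $e_p\in T(a,b)$. If $p<a$, then $b<a+b-p\le q\le p+n<a+n$. If $p\ge b$, then $b\le p<q<a+b+n-p\le a+n$. In the last two cases, $f_q\in T(a,b)$.
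\end{proof}

\begin{lem}\label{lem:order}
Any $n-1$ spanning arborescences of the cycle can be numbered $A_1,\dots,A_{n-1}$ so that, for some integer $c$, each $A_i$ covers $c+i$.
\end{lem}

\begin{proof}
Write $A_i=T(a_i,b_i)$, and let $s_i$ be the remainder of $a_i+b_i$ modulo $2n$. Number the colors so that $s_1\le\dots\le s_{n-1}$. Extend both sequences to all $i\in\mathbb Z$ by $A_{i+n-1}=A_i$ and $s_{i+n-1}=s_i+2n$. The sequence $(s_i)$ is nondecreasing, so the numbers $d_i=s_i-i$ satisfy
\[
d_{i+1}\ge d_i-1\qquad\text{and}\qquad d_{i+n-1}=d_i+(n+1).
\]
By the second relation, the $d_i$ meet at most $n-1$ residue classes modulo $n+1$. Take an integer $z$ from a class that they miss. By the same relation, exactly one index $i$ in each class modulo $n-1$ satisfies
\begin{equation}\label{eq:window}
z<d_i<z+n+1.
\end{equation}
The sequence $(d_i)$ never drops by more than one and never equals $z$ or $z+n+1$, so it cannot pass either value downwards. Hence the $n-1$ indices satisfying~\eqref{eq:window} are consecutive, say $h+1,\dots,h+n-1$. For these indices, \eqref{eq:window} says that $s_i\le z+n+i\le s_i+n-1$, so $A_i$ covers $z+n+i$ by Lemma~\ref{lem:cover}. The order $A_{h+1},\dots,A_{h+n-1}$ and the integer $c=z+n+h$ are as required.
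\end{proof}

\section{Proof of Theorem~\ref{thm:cycle}}
\label{sec:proof}

For an arc set $H$, let $C(H)=\{i\in[n-1]\colon A_i\cap H\ne\emptyset\}$. Call $H$ \emph{feasible} if its arcs can be given distinct colors so that an arc of color $i$ belongs to $A_i$. By Hall's theorem~\cite{Hall}, $H$ is feasible if and only if $|C(X)|\ge|X|$ for every $X\subseteq H$.

A feasible spanning arborescence has $n-1$ arcs, so it uses every color exactly once. Theorem~\ref{thm:cycle} therefore follows from Lemma~\ref{lem:order} and the next statement.

\begin{thm}\label{thm:sums}
Let $c$ be an integer, and let $A_1,\dots,A_{n-1}$ be arc sets such that each $A_i$ covers $c+i$. Then some $T(a,b)$ with $a+b\in\{c,c+1\}$ is feasible.
\end{thm}

\begin{proof}
Among the arborescences $T(a,b)$ with $a+b\in\{c,c+1\}$, choose one whose clockwise path $P=P(a,b)$ is feasible and as long as possible. There is such a choice, since $a=b=\lceil c/2\rceil$ gives the empty path. Suppose that $T(a,b)$ is not feasible. Then $T(a,b)\ne P$, so $b-a\le n-2$.

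Consider $P'=P(c-b,\,c+1-a)$. This path is $P$ with one arc added, namely $e_b$ if $a+b=c$ and $e_{a-1}$ if $a+b=c+1$. Its two parameters again sum to $c$ or $c+1$, so $P'$ is not feasible by the choice of $P$.

Hall's theorem gives sets $X\subseteq P'$ and $Y\subseteq T(a,b)$ with $|C(X)|<|X|$ and $|C(Y)|<|Y|$. Their intersection lies in the feasible path $P$, so $|C(X)\cap C(Y)|\ge|C(X\cap Y)|\ge|X\cap Y|$. Thus $Z=X\cup Y$ satisfies
\begin{equation}\label{eq:few}
|C(Z)|\le(|X|-1)+(|Y|-1)-|X\cap Y|=|Z|-2.
\end{equation}

Now record the clockwise and anticlockwise arcs of $Z$ by their indices:
\[
I=\{p\colon c-b\le p\le c-a,\ e_p\in Z\},\qquad
J=\{q\colon b<q<a+n,\ f_q\in Z\}.
\]
Then $|I|+|J|=|Z|$. Both sets are nonempty, because $X\ne\emptyset$ and $Y\not\subseteq P$. For $p\in I$ and $q\in J$, these ranges and $c\le a+b\le c+1$ give
\[
c+1\le p+q\le c+n-1\qquad\text{and}\qquad p<q\le p+n.
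\]
Hence $i=p+q-c$ is a color, and $A_i$ contains $e_p$ or $f_q$ because it covers $c+i$. In other words, $p+q-c\in C(Z)$. The sums $p+\min J$ for $p\in I$ and $\max I+q$ for $q\in J$ take $|I|+|J|-1$ distinct values. Therefore
\[
|C(Z)|\ge|I|+|J|-1=|Z|-1,
\]
contradicting~\eqref{eq:few}.
\end{proof}

\section{Conclusion}
\label{sec:conc}

We proved the Rainbow Arborescence Conjecture for cycles by assigning consecutive integers to the colors and counting sums. The consequences drawn in~\cite{BKYY}, for pseudotrees and for distinct representatives of intervals on a cycle, now rest on this short argument. The proof also locates a solution. The integer $c$ is found by sorting, and there are only $n$ arborescences $T(a,b)$ with $a+b\in\{c,c+1\}$. Their clockwise paths form a chain, and the last feasible path in the chain belongs to a rainbow arborescence. We end with two questions.

\begin{enumerate}
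\item Our count involves two sets of indices, one for each direction around the cycle. \emph{Does a count with $t-2k$ summands give a direct proof of the theorem of Hou and Miao for every $t\ge 2k+1$?}
\item Theorem~\ref{thm:sums} uses nothing about the colors except the integers they cover. \emph{Is there a similar notion of covering that proves Conjecture~\ref{conj:main} when the underlying graph is a cycle with one chord?}
\end{enumerate}

\end{document}
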